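\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Tr}{\mathcal T}
\newcommand{\Ex}{\mathcal E}
\newcommand{\Fc}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\rt}{\varrho}
\newcommand{\IBN}{\mathrm{IBN}}

\title[Weak vertex reinforcement on trees]{The intermediate branching number and the phase transitions of weakly vertex-reinforced random walks on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the vertex-reinforced random walk with weights of order $k^\alpha$, $0<\alpha<1/2$, on an arbitrary tree of bounded degree.

First, we prove that for $\alpha<1/4$ the walk is transient when the intermediate branching number of the tree exceeds $2\alpha/(1-2\alpha)$, and recurrent when it is smaller. This solves a problem of Amir and Yang. On trees with branching number larger than one, the weights $1+\beta k^\alpha$ produce a recurrence/transience transition in $\beta$ if and only if $\alpha>1/4$. On regular trees the occupation measure never condenses for $\alpha<1/2$, which answers a question of Koo and Ju.

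Second, we consider walks whose conductances are changed monotonically within $[1,K]$ by an arbitrary adaptive rule. Increasing rules are all transient when the branching-ruin number exceeds $K$, and decreasing rules are all recurrent when it is below $1/K$. Both thresholds are sharp.
\end{abstract}

\maketitle

\section{Introduction}

The type of a random walk on a tree is often decided by a single number, which measures the size of the tree at a scale suited to the walk. At the exponential scale, Lyons \cite{L} showed that the critical bias of the homesick walk is the \emph{branching number}. At the polynomial scale, Collevecchio, Kious and Sidoravicius \cite{CKS} showed that the critical parameter of the once-reinforced walk is the \emph{branching-ruin number}. The latter also governs digging walks \cite{CHK} and the true self-avoiding walk \cite{Ng}.

For the stretched exponential scale, Amir and Yang \cite{AY} introduced the \emph{intermediate branching number} $\IBN(\Tr)$. They proved that it is the threshold for suitable depth-dependent or heavy-tailed conductances. They also asked for a natural walk, lying between the once-reinforced and the homesick walks, whose recurrence/transience threshold is this number \cite[Section 3]{AY}. The three numbers are defined in Section \ref{s:br}.

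We show that a classical process has this property: the vertex-reinforced random walk with sublinear weights. The proofs in \cite{CKS,CHK,Ng} rely on the fact that the walk observed along one path is an autonomous process. This fails under vertex reinforcement, because the weight of a vertex counts the returns from all its side branches. We work with martingales attached to the edges, and their orthogonality takes the place of independence. The same point of view applies to walks in adaptively changing environments. The two models are presented in turn below.

\subsection{Vertex-reinforced random walk with sublinear weights}

The vertex-reinforced random walk (VRRW), introduced by Pemantle \cite{P}, jumps to a neighbor with probability proportional to $w(k)$, where $k$ is the number of past visits to this neighbor. With linear weights it is trapped on five sites of $\mathbb Z$ \cite{PV,T}, and on a finite part of any tree of bounded degree \cite{V1}. Weights of order $k^\alpha$, $\alpha<1$, were considered by Volkov \cite{V2}. On $\mathbb Z$, recurrence was proved for $\alpha<1/2$ by Chen and Kozma \cite{CK} and by Singh \cite{S}, and recently for all $\alpha<1$ in \cite{Z}. On branching trees we know of no earlier rigorous result on the type of this walk.

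We assume throughout that, for some $\alpha\in(0,1/2)$ and $\kappa_-,\kappa>0$,
\begin{equation}\label{hyp}
\begin{gathered}
w \text{ is nondecreasing},\qquad 0<w(0)<w(1),\\
\kappa_-k^\alpha\le w(k)\le\kappa k^\alpha\quad\text{for }k\ge1,
\end{gathered}
\end{equation}
and we set
\[
\theta=\frac{2\alpha}{1-2\alpha}.
\]
The usual examples are $(1+k)^\alpha$ and $1+\beta k^\alpha$ with $\beta>0$. A walk is \emph{recurrent} if almost surely it visits every vertex infinitely often. It is \emph{transient} if almost surely it visits every vertex finitely often.

\begin{theorem}\label{th:ibn}
Let $\Tr$ be an infinite tree of bounded degree and let $w$ satisfy \eqref{hyp}. The VRRW is transient if $\IBN(\Tr)>\theta$, and recurrent if $\IBN(\Tr)<\min(\theta,1)$.
\end{theorem}

Thus, on a tree with $\IBN(\Tr)=\gamma\in(0,1)$, the critical exponent is $\alpha=\gamma/(2+2\gamma)$, whatever the other features of $w$. On trees with branching number $br(\Tr)>1$, such as the binary tree, the behavior changes at $\alpha=1/4$.

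\begin{theorem}\label{th:quarter}
Let $\Tr$ be a tree of bounded degree with $br(\Tr)>1$.
\begin{enumerate}
\item If $\alpha\le1/4$, the VRRW is transient for every $w$ satisfying \eqref{hyp}.
\item If $1/4<\alpha<1/2$, there exist $0<\beta_1\le\beta_2<\infty$ such that the VRRW with weights $1+\beta k^\alpha$ is transient for $\beta<\beta_1$ and recurrent for $\beta>\beta_2$.
\end{enumerate}
\end{theorem}

We do not know whether one can take $\beta_1=\beta_2$.

Koo and Ju \cite{KJ} simulated the weights $1+\beta k^\alpha$ on regular trees. For large $\beta$ they report a \emph{condensed} phase, in which one vertex takes a positive fraction of the time and the range grows very slowly. Their transition line extends down to $\alpha=0.4$, and they leave open whether it ends at a positive exponent. The next result shows that there is no condensed phase for any $\alpha<1/2$, even when the walk is recurrent.

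\begin{theorem}\label{th:cond}
Suppose that $\Tr$ has bounded degree, that each vertex has at least two children, and that $w$ satisfies \eqref{hyp}. Almost surely, the largest number of visits to a vertex during the first $n$ steps is $O\big((\log n)^{2/(1-2\alpha)}\big)$. In particular, the range at time $n$ has size $n^{1-o(1)}$.
\end{theorem}

\subsection{Random walks in monotone changing environments}

The VRRW is a walk on conductances that increase in response to its trajectory. Amir, Benjamini, Gurel-Gurevich and Kozma \cite{ABGK} studied such processes in general, under the name of random walks in changing environment (RWCE). On trees, they proved that an increasing environment bounded above by a recurrent network gives a recurrent walk. They also proved that a decreasing environment bounded below by a transient network gives a transient walk.

They obtained the two other statements, transience in increasing environments and recurrence in decreasing ones, on the half-line only. On general trees these can fail, as the once-reinforced walk shows \cite{KS,CKS}. We determine how much the conductances may change before this happens.

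\begin{theorem}\label{th:rwce}
Let $\Tr$ be an infinite, locally finite tree, and consider adaptive RWCE with conductances in $[1,K]$.
\begin{enumerate}
\item If $br_r(\Tr)>K$, every increasing RWCE is transient.
\item If $br_r(\Tr)<1/K$, every decreasing RWCE is recurrent.
\end{enumerate}
\end{theorem}

Here $br_r$ is the branching-ruin number. By \cite{CKS}, the walk that multiplies the conductance of each edge by $\delta>0$ at its first crossing is recurrent if $\delta>br_r(\Tr)$ and transient if $\delta<br_r(\Tr)$. The choices $\delta=K$ and $\delta=1/K$ show that neither threshold can be improved.

\section{The models}

\subsection{Notation}

The tree $\Tr$ is infinite, locally finite and rooted at $\rt$. We write $|x|$ for the distance from $\rt$ to $x$, $x^-$ for the parent of $x$, $x^{-i}$ for its $i$-th ancestor (so $x^{-0}=x$), and $B(x,i)$ for the ball of radius $i$ around $x$. An edge $e$ joins $e^-$ to its child $e^+$, and $|e|=|e^+|$. A jump from $e^-$ to $e^+$ is \emph{outward}, and the opposite jump is \emph{inward}. We write $e\le x$ if $e$ lies on the path from $\rt$ to $x$.

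A \emph{ray} is an infinite self-avoiding path $\xi=(\xi_0,\xi_1,\dots)$ with $\xi_0=\rt$. For two rays or vertices, $\xi\wedge\eta$ is the last vertex common to the corresponding paths from $\rt$. The hitting time of a vertex $v$ is denoted $\tau_v$.

\subsection{Three branching numbers}\label{s:br}

A \emph{cutset} is a set of edges that meets every ray. For a positive function $\varphi$ on the positive integers, let
\[
\mathrm{Cut}(\varphi(n))=\inf_{\pi\text{ cutset}}\ \sum_{e\in\pi}\varphi(|e|).
\]
With the convention $\sup\emptyset=0$, define
\begin{align*}
br(\Tr)&=\sup\{b>0:\mathrm{Cut}(b^{-n})>0\},\\
\IBN(\Tr)&=\sup\{\gamma>0:\mathrm{Cut}(\exp(-n^\gamma))>0\},\\
br_r(\Tr)&=\sup\{\gamma>0:\mathrm{Cut}(n^{-\gamma})>0\}.
\end{align*}
Trees of bounded degree have $br(\Tr)<\infty$ and $\IBN(\Tr)\le1$.

If $\mathrm{Cut}(\varphi(n))>0$, the max-flow min-cut theorem \cite[Theorem 3.1]{LP} gives a probability measure $\mu$ on rays with $\mu(\xi\ni e)\le C\varphi(|e|)$ for all $e$. Consequently
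\begin{equation}\label{frost}
\mu\otimes\mu\big(|\xi\wedge\eta|\ge k\big)\le C\varphi(k),\qquad k\ge1.
\end{equation}

\subsection{Formal definition of the models}

\subsubsection{The vertex-reinforced random walk}

Let $\Delta\ge2$ bound the degrees. Multiplying $w$ by a constant does not change the walk, so we normalize
\[
w(1)=1,\qquad \eps:=w(0)<1.
\]
In particular $\kappa\ge1$. We set $w(u)=w(\lfloor u\rfloor)$ for real $u\ge0$. The weights $1+\beta k^\alpha$ become
\[
w_\beta(k)=\frac{1+\beta k^\alpha}{1+\beta},\qquad\text{with}\quad \eps=\frac1{1+\beta},\quad\kappa=1,\quad\kappa_-=\frac\beta{1+\beta}.
\]

We run the walk in continuous time, from $X_0=\rt$. Let $\ell_t(x)$ be the number of visits to $x$ during $[0,t]$, and let $T_t(x)$ be the time spent at $x$ during $[0,t]$. Put
\[
c_t(e)=w(\ell_t(e^-))\,w(\ell_t(e^+)),\qquad r_t(e)=1/c_t(e).
\]
Under $\PP$, the walk crosses each edge $e$ adjacent to its position at rate $c_{t-}(e)$. The weight of the current vertex is a common factor of these rates, so the jump chain is the VRRW. We denote by $(\Fc_t)$ the natural filtration.

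Let $r^{(k)}(e)$ be the value of $r(e)$ just before the $k$-th crossing of $e$. Crossings alternate in direction, and the first one is outward. The sequence $r^{(k)}(e)$ is nonincreasing, with $r^{(1)}(e)\le1/\eps$ and $r^{(2)}(e)\le1$. The number $k_t(e)$ of crossings up to time $t$ satisfies
\begin{equation}\label{cross}
k_t(e)\le2\min\big(\ell_t(e^-),\ell_t(e^+)\big).
\end{equation}

For $k\ge2$, both endpoints have been visited at least $k/3$ times before the $k$-th crossing. Hence $r^{(k)}(e)^2\le9\kappa_-^{-4}k^{-4\alpha}$. Define
\[
\Phi(n)=\sum_{k=1}^nk^{-\theta}.
\]
Since $(1+\theta)(1-4\alpha)=1-\theta$, for every $H$ there is $B=B(H,w)$ such that
\begin{equation}\label{squares}
\sum_{2\le k\le Hn^{1+\theta}}r^{(k)}(e)^2\le B\,\Phi(n),\qquad n\ge1.
\end{equation}
Here and below, such sums include only the crossings that take place. If $\alpha>1/4$ and $w=w_\beta$ with $\beta\ge1$, we also have the uniform bound
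\begin{equation}\label{squares2}
\sum_{k\ge2}r^{(k)}(e)^2\le B_*:=144\sum_{k\ge1}k^{-4\alpha}<\infty .
\end{equation}

\subsubsection{The random walk in changing environment}

An adaptive RWCE is a discrete-time process $(X_n,c_n)_{n\ge0}$, adapted to some filtration, where $c_n$ is a positive function on the edges. Given the past up to time $n$, the walk moves to a neighbor $y$ of $X_n$ with probability proportional to $c_n(\{X_n,y\})$. The RWCE is \emph{increasing} if $c_{n+1}\ge c_n$ for all $n$, and \emph{decreasing} if $c_{n+1}\le c_n$ for all $n$. Any number of edges, anywhere in the tree, may change at each step.

When the conductances lie in $[1,K]$, each transition from $x$ has conditional probability at least $1/(K\deg x)$. Therefore, almost surely, if one vertex is visited infinitely often then all are. In particular the range is infinite.

\section{Main results}

\subsection{Main results about the VRRW}

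The relevant gauge is
\[
h(n)=\frac n{\Phi(n)}\asymp
\begin{cases}
n^\theta&\text{if }\alpha<1/4,\\
n/\log(n+1)&\text{if }\alpha=1/4,\\
n&\text{if }\alpha>1/4.
\end{cases}
\]
Here is the heuristic behind it. Along a ray, reinforcement makes $T$ decrease by an amount of order one per edge. Where $T$ is of order $n$, an edge has been crossed about $n^{1+\theta}$ times, and by \eqref{squares} the increment of $T$ across it has variance about $\Phi(n)$. Overcoming the drift along $n$ edges should then have probability $\exp(-\mathrm{const}\cdot n/\Phi(n))$. The next two propositions make this precise.

\begin{proposition}\label{p:trans}
Let $\Tr$ have degrees at most $\Delta$ and let $w$ satisfy \eqref{hyp}.
\begin{enumerate}
\item If $\alpha\le1/4$, there is $A=A(\Delta,w)<\infty$ such that the VRRW is transient whenever $\mathrm{Cut}(\exp(-Ah(n)))>0$.
\item If $br(\Tr)>1$, the VRRW with weights $w_\beta$ is transient for all small enough $\beta$.
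\end{enumerate}
\end{proposition}

\begin{proposition}\label{p:rec}
Let $\Tr$ have degrees at most $\Delta$ and let $w$ satisfy \eqref{hyp}.
\begin{enumerate}
\item There is $a=a(\Delta,w)>0$ such that the VRRW is recurrent whenever $\mathrm{Cut}(\exp(-ah(n)))=0$.
\item If $\alpha>1/4$, the VRRW with weights $w_\beta$ is recurrent for all large enough $\beta$.
\end{enumerate}
\end{proposition}

These propositions are proved in Section \ref{s:proof}.

\begin{proof}[Proof of Theorems \ref{th:ibn} and \ref{th:quarter}]
Suppose that $\IBN(\Tr)>\theta$. Then $\theta<1$, that is, $\alpha<1/4$. For $\gamma\in(\theta,\IBN(\Tr))$ we have $h(n)=o(n^\gamma)$, so Proposition \ref{p:trans}(1) applies. If instead $\IBN(\Tr)<\gamma<\min(\theta,1)$, then $n^\gamma=o(h(n))$ and Proposition \ref{p:rec}(1) applies. This proves Theorem \ref{th:ibn}.

For $\alpha\le1/4$ we have $h(n)=o(n)$, so Theorem \ref{th:quarter}(1) follows from Proposition \ref{p:trans}(1). The second items of the two propositions give Theorem \ref{th:quarter}(2).
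\end{proof}

\subsection{Main results about the RWCE}

Theorem \ref{th:rwce} follows from two estimates that are uniform over the rule driving the environment.

\begin{proposition}\label{p:rwce}
Consider an RWCE with conductances in $[1,K]$, started at a child $x_0$ of $\rt$.
\begin{enumerate}
\item If it is increasing, then for every non-atomic probability measure $\mu$ on the rays through $x_0$,
\[
\PP(\tau_\rt=\infty)\ge\Big(2Ke^{K+2K^2}\iint|\xi\wedge\eta|^K\,d\mu(\xi)\,d\mu(\eta)\Big)^{-1}.
\]
\item If it is decreasing, then $\PP(\tau_v<\tau_\rt)\le|v|^{-1/K}$ for every $v\ne\rt$.
\end{enumerate}
\end{proposition}

The proposition and the theorem are proved in Section \ref{s:rwce}.

\section{Preliminary results}\label{s:prelim}

The aim of this section is to bound $\ell_t(x)$ in terms of $T_t(x)$ alone, whatever happens in the side branches. We will need this bound after a change of measure. Call a law \emph{admissible} if the rate $\hat c_t(y)$ of the jump from $X_{t-}$ to a neighbor $y$ is predictable and lies between $\frac12c_{t-}(e)$ and $2c_{t-}(e)$, where $e=\{X_{t-},y\}$. After $m$ jumps the total rate lies between $\eps/2$ and $2\Delta\kappa^2(m+1)^{2\alpha}$. Thus all holding times are finite and there is no explosion.

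In this section we work under an arbitrary admissible law. The constants $C,C_0,C_1,C_2\ge1$ depend only on $\Delta$, $\alpha$ and $\kappa$. In particular, for $w=w_\beta$ they do not depend on $\beta$.

Let $g_t(x,y)\ge-1$ be a bounded predictable function on oriented edges. Its stochastic exponential is
\[
\Ex_t(g)=\prod_{\substack{s\le t\\X_{s-}\ne X_s}}\big(1+g_s(X_{s-},X_s)\big)\,
\exp\Big(-\int_0^t\sum_{y\sim X_{s-}}g_s(X_{s-},y)\,\hat c_s(y)\,ds\Big).
\]
We use two standard facts, see \cite[Chapter VI]{B}. First, $\Ex(g)$ is a nonnegative local martingale started from $1$, so it ever reaches $e^s$ with probability at most $e^{-s}$. Second, if the process with rates $(1+g)\hat c$ does not explode, its law has density $\Ex_t(g)$ on $\Fc_t$.

\begin{lemma}\label{l:orth}
Let $g_1,\dots,g_m$ be supported on pairwise disjoint sets of oriented edges, and let $\zeta_i=\log\sup_t\Ex_t(g_i)\ge0$. Then
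\[
\EE\exp\Big(\frac12\sum_{i=1}^m\zeta_i\Big)\le2^m.
\]
\end{lemma}

\begin{proof}
Fix $s_i\ge0$, and set $g_i$ to zero after the first time $\Ex(g_i)$ exceeds $e^{s_i}$. The supports are disjoint, so the product of the stopped exponentials is again a stochastic exponential. It reaches $\exp(\sum_is_i)$ on the event $\{\zeta_i>s_i\text{ for all }i\}$, which therefore has probability at most $\exp(-\sum_is_i)$. The same holds for every subfamily. To conclude, write
\[
e^{\zeta_i/2}=1+\frac12\int_0^\infty e^{s/2}\mathbf 1_{\{\zeta_i>s\}}\,ds
\]
and expand the product over $i$.
\end{proof}

For $x\ne\rt$, let $S(x)=T_{\tau_x}(x^-)$ be the time spent at the parent of $x$ before $x$ is visited. We attach to each vertex four variables of the form $\log\sup_t\Ex_t(g)$.

\smallskip\noindent\emph{The variable $\zeta^0(x)$.} Take $g=1/w(\ell_{t-}(x))$ on the oriented edges leaving $x$. The $k$-th departure from $x$ contributes at least $1/(2w(k))$ to $\log\Ex$. With $m_t(x)=\max(1,\max_{y\sim x}\ell_t(y))$, this gives
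\[
\frac12\sum_{k=1}^{\ell_t(x)-1}\frac1{w(k)}\le\zeta^0(x)+2\Delta\kappa\,m_t(x)^\alpha\,T_t(x).
\]
Since $w(k)\le\kappa k^\alpha$, it follows that
\begin{equation}\label{local}
\ell_t(x)^{1-\alpha}\le C_0\big(1+\zeta^0(x)+T_t(x)\big)\,m_t(x)^\alpha .
\end{equation}

\smallskip\noindent\emph{The variables $\zeta^1(x)$ and $\zeta^2(x)$.} Let $e=\{x^-,x\}$, and let $g$ be supported on $e$ and vanish up to and including its first crossing. Afterwards $r=r_{t-}(e)\le1$. For $\zeta^1(x)$, take $1+g=1+r$ outward and $1+g=(1+r)^{-1}$ inward. Crossings alternate and $r$ is nonincreasing, so the product of the jump factors lies in $[1/2,1]$. With $T'_t=(T_t(x^-)-S(x))_+$, we get
\[
\Ex_t(g)\ge\tfrac12\exp\big(T_t(x)/4-2T'_t\big).
\]
For $\zeta^2(x)$, exchange the two directions. The product of the jump factors is now at least $1$, and $\Ex_t(g)\ge\exp(T'_t/4-2T_t(x))$.

\smallskip\noindent\emph{The variable $\zeta^3(x)$.} Take $g=-1$ on the oriented edge $(x^-,x)$. Before $\tau_x$ we have $\Ex_t(g)\ge\exp(\eps T_t(x^-)/2)$. Hence $\eps S(x)\le2\zeta^3(x)$.

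\smallskip
At the root, set $\zeta^1=\zeta^2=\zeta^3=S=0$. All these variables are almost surely finite. With $Y=1+\zeta^0+\zeta^1+\zeta^2$, we have for all $x\neq\rt$ and all $t$
\begin{equation}\label{neigh}
\begin{split}
T_t(x)&\le8T_t(x^-)+4Y(x),\\
T_t(x^-)&\le8T_t(x)+4Y(x)+S(x).
\end{split}
\end{equation}
Let $p=\alpha/(1-\alpha)<1$, and define
\[
Z(x)=\sum_{i\ge0}p^i\max_{B(x,i)}Y,\qquad \bar S(x)=\sum_{i=0}^{|x|}p^iS(x^{-i}).
\]

\begin{proposition}\label{p:visits}
Almost surely, for all $x$ and $t$,
\begin{equation}\label{visits}
\ell_t(x)\le C_1\big(T_t(x)+Z(x)+\bar S(x)\big)^{1+\theta}.
\end{equation}
Moreover, if $I$ is a set of $m\ge1$ vertices on a self-avoiding path from $\rt$, then
\begin{equation}\label{moment}
\EE\exp\Big(\frac1{C_2}\sum_{x\in I}\big(Z(x)+\eps\bar S(x)\big)\Big)\le e^m.
\end{equation}
\end{proposition}

\begin{proof}
Fix $x$ and $t$, and put
\[
m_i=\max\Big(1,\max_{B(x,i)}\ell_t\Big),\qquad
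H_i=T_t(x)+\max_{B(x,i)}Y+\max_{j\le\min(i,|x|)}S(x^{-j}).
\]
The path from $x$ to a vertex $z\in B(x,i)$ first follows ancestors of $x$ and then moves outward. Applying \eqref{neigh} along it gives $T_t(z)\le12^iH_i$. By \eqref{local}, we obtain $m_i^{1-\alpha}\le2C_0\,12^iH_i\,m_{i+1}^\alpha$, that is,
\[
\log m_i\le p\log m_{i+1}+\frac{\log(2C_0\,12^iH_i)}{1-\alpha}.
\]
The sequence $(m_i)$ is bounded, because there are finitely many jumps before $t$. We iterate, and use $(1-\alpha)(1-p)=1/(1+\theta)$ and Jensen's inequality:
\begin{align*}
\log m_0&\le C+(1+\theta)\sum_{i\ge0}(1-p)p^i\log H_i\\
&\le C+(1+\theta)\log\sum_{i\ge0}(1-p)p^iH_i .
\end{align*}
The last sum is at most $T_t(x)+Z(x)+\bar S(x)$, which proves \eqref{visits}.

For \eqref{moment}, consider the Orlicz norm $\|U\|=\inf\{b>0:\EE e^{|U|/b}\le e^m\}$. Fix $i$ and $\zeta\in\{\zeta^0,\zeta^1,\zeta^2\}$. The variables $\zeta(z)$ at distinct vertices are built on disjoint sets of oriented edges. Split $I$ into $2i+1$ classes according to $|x|$ modulo $2i+1$. Within a class $I'$, the balls $B(x,i)$ are disjoint, and each has at most $\Delta^{i+1}$ vertices. Summing over the positions of the maxima and using Lemma \ref{l:orth},
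\[
\EE\exp\Big(\frac12\sum_{x\in I'}\max_{B(x,i)}\zeta\Big)\le(2\Delta^{i+1})^m.
\]
By Jensen's inequality, the sum over $I'$ has norm at most $2\log(2\Delta^{i+1})$. The constant $m$ has norm $1$. Therefore
\[
\Big\|\sum_{x\in I}Z(x)\Big\|\le\sum_{i\ge0}p^i\big(1+6(2i+1)\log(2\Delta^{i+1})\big)<\infty.
\]
Finally, for fixed $i$ the ancestors $x^{-i}$ of the vertices of $I$ are distinct. Lemma \ref{l:orth}, applied to $\zeta^3$, gives $\|\eps\sum_xS(x^{-i})\|\le4$. Multiplying by $p^i$ and summing over $i$ completes the proof.
\end{proof}

By \eqref{neigh}, the total times $T_\infty(x)$ are either all finite or all infinite. By \eqref{visits} and the finiteness of the holding times, $T_\infty(x)=\infty$ if and only if $\ell_\infty(x)=\infty$. It is therefore enough to decide whether $T_\infty(\rt)$ is finite.

\section{Proof of Propositions \ref{p:trans} and \ref{p:rec}}\label{s:proof}

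\subsection{Transience: proof of Proposition \ref{p:trans}}

We push the walk along a fixed ray, strongly enough to make it transient. We then average over the ray and bound the second moment of the resulting density. This scheme combines the weighted second moment method of Lyons \cite{L} with a change of measure along a spine, as in \cite{LPP}.

Set $L=4C_2/\eps$, $D=4+2/\eps$ and
\[
q(s)=\int_0^{s/2}w\big(C_1(u+L)^{1+\theta}\big)^{-2}\,du,\qquad s\in(0,\infty].
\]
We assume for now that
\begin{equation}\label{qlarge}
q(\infty)>2D/\eps.
\end{equation}
Let $N$ be a power of $2$, large enough that $\lambda_n:=D/q(n)\le\eps/2$ for all $n\ge N$. For an edge $e$, let
\[
Q_t(e)=\int_0^tr_s(e)\,\mathbf 1_{\{X_s\in\{e^-,e^+\}\}}\,ds.
\]

Fix a ray $\xi$, with edges $e_j=\{\xi_{j-1},\xi_j\}$. For each power of two $n\ge N$ and each $j\in(n,2n]$, define on $e_j$
\[
g^\xi_t=\pm\lambda_n\,r_{t-}(e_j)\,\mathbf 1_{\{Q_t(e_j)<q(n)\}}\,\mathbf 1_{\{X_{t-}\in e_j\}},
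\]
with the sign $+$ outward and $-$ inward. On all other edges, $g^\xi=0$. Since $|g^\xi|\le1/2$, the law $\PP^\xi$ with rates $(1+g^\xi)c$ is admissible.

\begin{lemma}\label{l:tilt}
We have $\PP^\xi(T_\infty(\rt)<\infty)=1$.
\end{lemma}

\begin{proof}
We work under $\PP^\xi$, with the variables of Section \ref{s:prelim} defined for this law. Write $Z'=Z+\bar S$. Call an index $j$ \emph{good} if $Z'(\xi_{j-1})+Z'(\xi_j)\le L$. If $j$ is good, \eqref{visits} bounds the number of visits to both endpoints of $e_j$ by $C_1(u+L)^{1+\theta}$, where $u$ is the total time spent so far at these endpoints. Hence
\begin{equation}\label{cap}
j\text{ good and }T_t(\xi_{j-1})\ge n/2\quad\Longrightarrow\quad Q_t(e_j)\ge q(n).
\end{equation}

Fix a power of two $n\ge N$. For $j\in(n,2n]$, consider the compensated sum
\begin{equation}\label{mart}
\begin{split}
M_j(t)={}&\sum_{k\le k_t(e_j)}(-1)^{k-1}r^{(k)}(e_j)\\
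&-T_t(\xi_{j-1})+T_t(\xi_j)-\lambda_n\min\big(Q_t(e_j),q(n)\big).
\end{split}
\end{equation}
The alternating sum lies in $[0,1/\eps]$. Let $\widehat M_j$ be $M_j$ stopped at the $k_*$-th crossing of $e_j$, where $k_*=\lceil2C_1(4n)^{1+\theta}\rceil+1$. Let $G_n$ be the event that, for all $n\le i<k\le2n$:
\begin{enumerate}
\item[(a)] $Z'(\xi_k)\le n$;
\item[(b)] at least $(k-i)/2-\sqrt n$ indices of $(i,k]$ are good;
\item[(c)] $\sum_{i<j\le k}\widehat M_j(t)\ge-n/8$ for all $t$.
\end{enumerate}

We estimate the probability that each condition fails, for fixed $i$ and $k$. By \eqref{moment}, (a) fails with probability at most $\exp(1-\eps n/C_2)$.

For (b), let $U=\sum_{i<j\le k}(Z'(\xi_{j-1})+Z'(\xi_j))$. By \eqref{moment} and the Cauchy--Schwarz inequality, $\EE^\xi e^{2U/L}\le e^{k-i}$. If (b) fails, then $2U/L\ge k-i+2\sqrt n$. This has probability at most $e^{-2\sqrt n}$.

For (c), let $\nu\le\eps/2$. On each $e_j$ with $i<j\le k$, up to its $k_*$-th crossing, take $g=-\nu r$ outward and $g=\nu r$ inward. We use $\log(1+u)\ge u-u^2$ for $|u|\le1/2$, together with \eqref{squares} and $r^{(1)}\le1/\eps$. For some $B'$ independent of $n$, this gives
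\[
\log\Ex_t(g)\ge-\nu\sum_{i<j\le k}\widehat M_j(t)-\nu^2B'n\Phi(n).
\]
Choose $\nu=\delta/\Phi(n)$ with $\delta=\min(\eps/2,1/(16B'))$. Then (c) fails with probability at most $\exp(-\delta h(n)/16)$.

Since $h$ grows at least like a positive power of $n$, a union bound and the Borel--Cantelli lemma show that almost surely $G_n$ holds for all large powers of two.

Let $\sigma_n=\inf\{t:T_t(\xi_n)\ge n\}$. We claim that, if $D\sqrt n\le n/8$, then
\begin{equation}\label{claim}
\sigma_{2n}\le\sigma_n\qquad\text{on }G_n.
\end{equation}
We may assume that $\sigma_n<\infty$. Put $u_j=T_{\sigma_n}(\xi_j)$, so that $u_n=n$. Suppose that $n\le i\le k\le2n$ are such that $u_{j-1}\ge n/2$ and $u_j<3n$ for all $j\in(i,k]$. By (a), \eqref{visits} and \eqref{cross}, none of the corresponding $\widehat M_j$ has been stopped by time $\sigma_n$. By \eqref{cap}, each good index contributes $\lambda_nq(n)=D$ in \eqref{mart}. Summing \eqref{mart} over $j$ and using (b) and (c), we find
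\begin{equation}\label{climb}
u_k-u_i\ge D\Big(\frac{k-i}2-\sqrt n\Big)-\frac{k-i}\eps-\frac n8\ge2(k-i)-\frac n4.
\end{equation}

Assume that \eqref{claim} fails, that is, $u_{2n}<2n$. Let $k$ be the first index in $[n,2n]$ with $u_k<n/2$, or $k=2n$ if there is none. In both cases $u_k<2n$. Let $i$ be the last index in $[n,k]$ with $u_i\ge3n$, or $i=n$ if there is none. Then \eqref{climb} applies. It rules out $u_i\ge3n$, so $i=n$ and $u_k\ge3n/4+2(k-n)$. This forces $k=2n$, and then $u_k\ge2n$, a contradiction. The claim is proved.

If $T_\infty(\rt)=\infty$, all the times $\sigma_n$ are finite. By \eqref{claim} they are then bounded along the powers of two, so infinitely many vertices are visited in finite time. This has probability zero.
\end{proof}

We now return to $\PP$. Define
\[
\Gamma_N(k)=D^2\sum_{N<j\le k}\frac1{q(j/2)}.
\]

\begin{lemma}\label{l:second}
Assume \eqref{qlarge}. Suppose that a non-atomic probability measure $\mu$ on rays satisfies, for some $N$,
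\[
I_N:=\iint\exp\big(\Gamma_N(|\xi\wedge\eta|)\big)\,d\mu(\xi)\,d\mu(\eta)<\infty.
\]
Then the VRRW is transient.
\end{lemma}

\begin{proof}
Since $I_N$ is nonincreasing in $N$, we may take $N$ to be a large power of two. All exponentials in this proof are relative to $\PP$.

For $\xi\ne\eta$, the product $g^\xi g^\eta$ is supported on the common edges of the two rays. We have
\[
\Ex_t(g^\xi)\Ex_t(g^\eta)=\Ex_t(g^\xi+g^\eta+g^\xi g^\eta)\,\exp(J_t),
\]
where $J_t$ is the integral of $g^\xi g^\eta$ against the jump rates. A common edge $e_j$, with $j\in(n,2n]$ and $n\ge N$, contributes to $J_t$ the amount
\[
\lambda_n^2\min\big(Q_t(e_j),q(n)\big)\le D^2/q(n)\le D^2/q(j/2).
\]
Hence $W_t=\int\Ex_t(g^\xi)\,d\mu(\xi)$ satisfies $\EE W_t^2\le I_N$.

Now $W_t$ is the density on $\Fc_t$ of $\mathbb Q=\int\PP^\xi\,d\mu(\xi)$. By the Cauchy--Schwarz inequality, $\mathbb Q(F)^2\le I_N\PP(F)$ for all $F\in\bigcup_t\Fc_t$. By the monotone class theorem, this extends to $F\in\Fc_\infty$. Lemma \ref{l:tilt} then gives
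\[
\PP(T_\infty(\rt)<\infty)\ge1/I_N .
\]
As $N\to\infty$, we have $I_N\to1$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:trans}]
(1) Since $w(u)\le\kappa u^\alpha$ for $u\ge1$ and $2\alpha(1+\theta)=\theta$, there is $c>0$ such that $q(j/2)\ge c\,\Phi(j)$ for all $j\ge1$. For $\alpha\le1/4$ we have $\theta\le1$, so $q(\infty)=\infty$ and \eqref{qlarge} holds. Moreover, for some $A'=A'(\Delta,w)$,
\[
\Gamma_N(k)\le\frac{D^2}c\sum_{j\le k}\frac1{\Phi(j)}\le A'h(k).
\]
Take $A=A'+1$, and let $\mu$ be given by \eqref{frost} with $\varphi=e^{-Ah}$. Then $\mu$ is non-atomic and $I_N\le1+C\sum_ke^{-h(k)}<\infty$. Lemma \ref{l:second} applies.

(2) Fix $b\in(1,br(\Tr))$, and let $\mu$ be given by \eqref{frost} with $\varphi(k)=b^{-k}$. For $\beta\le1$ we have $\eps\ge1/2$, so $D\le8$ and $L\le8C_2$. As $\beta\to0$, the function $w_\beta$ tends to $1$ uniformly on bounded sets, and therefore $q(\infty)\to\infty$. Thus, for all small $\beta$, \eqref{qlarge} holds and $D^2/q(\infty)<\log b$. For large $N$ we then have $\Gamma_N(k)\le a'k$ with some $a'<\log b$. Hence $I_N<\infty$, and Lemma \ref{l:second} applies again.
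\end{proof}

\subsection{Recurrence: proof of Proposition \ref{p:rec}}

Fix $t_0>0$. For a vertex $v$, let
\[
A_v=\{\tau_v<\infty,\ T_{\tau_v}(\rt)\le t_0\}.
\]

\begin{lemma}\label{l:ruin}
\begin{enumerate}
\item There is $a=a(\Delta,w)>0$ such that $\PP(A_v)\le Ce^{-ah(|v|)}$ for all $v\neq\rt$.
\item Let $\alpha>1/4$ and $a>0$. If $w=w_\beta$ and $\beta\ge\beta_0(\Delta,\alpha,a)$, then $\PP(A_v)\le Ce^{-a|v|}$ for all $v\ne\rt$.
\end{enumerate}
The constant $C$ may depend on $t_0$, but not on $v$.
\end{lemma}

\begin{proof}
Let $\rt=v_0,\dots,v_n=v$ be the path to $v$, and let $e_i=\{v_{i-1},v_i\}$. We use two parameters, $H\ge2$ and $\lambda\in(0,1/2]$. By \eqref{moment}, the event $G=\{\sum_{i<n}Z(v_i)\le Hn\}$ satisfies
\[
\PP(G^c)\le\exp(n-Hn/C_2).
\]

Let $\sigma$ be the first time at which the walk hits $v$ or $\max_iT_t(v_i)$ reaches $Hn$. We argue on $A_v\cap G$. There, $\sigma$ is finite, $T_\sigma(\rt)\le t_0$, and almost surely $X_\sigma=v_m$ for some $m\le n$, with either $m=n$ or $T_\sigma(v_m)=Hn$.

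Put $H'=(2+1/(1-p))H$. For $1\le i\le m$ we have $S(v_i)\le T_\sigma(v_{i-1})\le Hn$. Hence \eqref{visits} gives $\ell_\sigma(v_{i-1})\le C_1(H'n)^{1+\theta}$. By \eqref{cross} and \eqref{squares},
\[
\sum_{2\le k\le k_\sigma(e_i)}r^{(k)}(e_i)^2\le B_n,\qquad1\le i\le m,
\]
where $B_n=B\Phi(n)$ and $B$ depends only on $H$, $\Delta$ and $w$. In case (2), with $\beta\ge1$, we take instead $B_n=B_*$, by \eqref{squares2}.

Let $\Ex^m$ be the stochastic exponential of the function equal to $\lambda r$ outward and $-\lambda r$ inward on $e_1,\dots,e_m$, and switched on for each edge just after its first crossing. Let $\rho_i\le1$ be the value of $r(e_i)$ just after that crossing. The alternating sum $-r^{(2)}(e_i)+r^{(3)}(e_i)-\cdots$ is at least $-\rho_i$. The compensator of $e_i$ at time $\sigma$ is $\lambda\big(T_\sigma(v_{i-1})-S(v_i)-T_\sigma(v_i)\big)$, and these terms telescope. Using $\log(1+u)\ge u-u^2$, we obtain
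\begin{equation}\label{lower}
\log\Ex^m_\sigma\ge\lambda\Big(T_\sigma(v_m)+\sum_{i=1}^m\big(S(v_i)-\rho_i\big)\Big)-t_0-\lambda^2nB_n.
\end{equation}

\smallskip\noindent\textbf{Case I: $T_\sigma(v_m)+\sum_{i\le m}S(v_i)\ge Hn$.} Then \eqref{lower} gives
\[
\log\Ex^m_\sigma\ge\lambda(H-1)n-t_0-\lambda^2nB_n.
\]

\smallskip\noindent\textbf{Case II: otherwise.} Then $m=n$ and $\sum_{i\le n}S(v_i)<Hn$. Define $\Ex^*$ like $\Ex^n$, but with the first crossings included. Since $r^{(1)}(e_i)=\rho_i/\eps$, the edge $e_i$ brings the extra factor $(1+\lambda\rho_i/\eps)e^{-\lambda S(v_i)}$. By \eqref{lower},
\[
\log\Ex^*_\sigma\ge\sum_{i=1}^n\psi(\rho_i)-t_0-\lambda^2nB_n,\qquad
\psi(\rho):=\log(1+\lambda\rho/\eps)-\lambda\rho.
\]
We have $\rho_i=1/w(\ell_{\tau_{v_i}}(v_{i-1}))$ and $T_{\tau_{v_i}}(v_{i-1})=S(v_i)$. Moreover,
\[
\sum_{i=1}^n\big(S(v_i)+Z(v_{i-1})+\bar S(v_{i-1})\big)\le H'n.
\]
At least half of the terms are therefore at most $2H'$. By \eqref{visits}, at least $n/2$ indices satisfy
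\[
\rho_i\ge\rho_*:=\kappa^{-1}\big(C_1(2H')^{1+\theta}\big)^{-\alpha}.
\]
Note that $\rho_*\le1$ does not depend on $\eps$.

\smallskip
To prove (1), take $H=2C_2$, so that $\PP(G^c)\le e^{-n}$. If $\lambda\le\eps(1-\eps)/2$, then $\psi(\rho)\ge\lambda\rho(1-\eps)/2$ for $\rho\in[0,1]$. Put
\[
\gamma=\frac{\rho_*(1-\eps)}4,\qquad
\delta=\min\Big(\frac{\eps(1-\eps)}2,\frac\gamma{2B}\Big),\qquad
\lambda=\frac\delta{\Phi(n)}.
\]
In both cases, one of the $n+2$ exponentials $\Ex^0,\dots,\Ex^n,\Ex^*$ has logarithm at least
\[
\lambda\gamma n-\lambda^2nB_n-t_0\ge\delta\gamma h(n)/2-t_0
\]
at time $\sigma$. Therefore
\[
\PP(A_v)\le e^{-n}+(n+2)\exp\big(t_0-\delta\gamma h(n)/2\big).
\]
Since $h(n)\le n$ and $h(n)/\log n\to\infty$, this proves (1).

To prove (2), take $\lambda=1/2$. First choose $H$ so large that
\[
H/C_2-1\ge a\qquad\text{and}\qquad(H-1)/2-B_*/4\ge a+1.
\]
Then choose $\beta_0\ge1$ so large that, for $\beta\ge\beta_0$,
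\[
\frac12\log\Big(1+\frac{\rho_*(1+\beta)}2\Big)-\frac12-\frac{B_*}4\ge a+1.
\]
In both cases, one of the exponentials reaches $\exp((a+1)n-t_0)$. Hence
\[
\PP(A_v)\le e^{-an}+(n+2)e^{t_0-(a+1)n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:rec}]
On the event $\{T_\infty(\rt)\le t_0\}$, the walk spends a finite time at each vertex. Its range is then infinite and contains a ray. Thus, for every cutset $\pi$,
\[
\PP(T_\infty(\rt)\le t_0)\le\sum_{e\in\pi}\PP(A_{e^+}).
\]
Under the assumption of (1), the infimum over $\pi$ vanishes by Lemma \ref{l:ruin}(1). For (2), it vanishes by Lemma \ref{l:ruin}(2), applied with $a>\log br(\Tr)$. Since $t_0$ is arbitrary, $T_\infty(\rt)=\infty$ almost surely.
\end{proof}

\section{Proof of Theorem \ref{th:cond}}

Here and in the next section we use the current resistance of a path as a test function. This device goes back to Davis \cite{D} and is the main tool of \cite{ABGK}.

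Let $v$ be a descendant of $x$ at distance $k$. Let $f_t(z)$ be the sum of $r_t(e)$ over those edges of the path from $x$ to $v$ that separate $z$ from $v$. Then $0\le f_t\le k/\eps^2$. Before $\tau_v$, with the resistances frozen, $f_t(X_t)$ has drift $-1$ at $x$ and drift $0$ elsewhere. Updating the resistances can only decrease it. Hence $f_t(X_t)+T_t(x)$, stopped at $\tau_v$, is a supermartingale.

From any stopping time, the conditional mean of the further time spent at $x$ before $\tau_v$ is therefore at most $k/\eps^2$. Applying Markov's inequality $j$ times gives, on $\{\tau_x<\infty\}$,
\[
\PP\big(T_{\tau_v}(x)>2jk/\eps^2\,\big|\,\Fc_{\tau_x}\big)\le2^{-j}.
\]
The exponential defining $\zeta^0(x)$ equals $1$ up to time $\tau_x$, so we also have $\PP(\zeta^0(x)>s\mid\Fc_{\tau_x})\le e^{-s}$. Both bounds thus apply when $x$ is the $i$-th vertex discovered by the walk.

Given $n$, let $k=\lceil\log_2(n+2)\rceil$ and $j=4k$. For each vertex, fix $2^k$ of its descendants at distance $k$. At least one of them is still unvisited at the time $t_n$ of the $n$-th jump. Take a union bound over these descendants and over the first $n+1$ discovered vertices. Outside an event of probability at most $(n+1)(2^{-3k}+n^{-3})$, every vertex $x$ visited by time $t_n$ satisfies
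\[
T_{t_n}(x)\le8k^2/\eps^2\qquad\text{and}\qquad\zeta^0(x)\le3\log n.
\]
By the Borel--Cantelli lemma, this holds almost surely for all large $n$.

Finally, apply \eqref{local} at a vertex $x$ maximizing $\ell_{t_n}$. There $m_{t_n}(x)\le\ell_{t_n}(x)$, and so $\ell_{t_n}(x)^{1-2\alpha}=O((\log n)^2)$. \qed

\section{Proof of Proposition \ref{p:rwce} and Theorem \ref{th:rwce}}\label{s:rwce}

Time is now discrete, and $r_n=1/c_n\in[1/K,1]$. For a ray or a vertex $\xi$, let
\[
f^\xi_n(x)=\sum_{e\le x\wedge\xi}r_n(e).
\]
This function is harmonic for $c_n$, except at $\rt$ and, if $\xi$ is a vertex, at $\xi$.

\subsection{Increasing environments: proof of Proposition \ref{p:rwce}(1)}

Let $F$ be $f^\xi$ or $f^\xi+f^\eta$, where $\xi$ and $\eta$ are rays through $x_0$. By harmonicity,
\[
M_n[F]=\prod_{0\le s<\min(n,\tau_\rt)}\frac{F_s(X_{s+1})}{F_s(X_s)}
\]
is a martingale of mean one, which vanishes for $n\ge\tau_\rt$. For $n<\tau_\rt$,
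\begin{equation}\label{factor}
M_n[F]=\frac{F_n(X_n)}{F_0(x_0)}\,\Pi_n[F],\qquad
\Pi_n[F]=\prod_{s=1}^n\frac{F_{s-1}(X_s)}{F_s(X_s)}.
\end{equation}

The function $f^\xi+f^\eta$ counts the resistance of the common part of the two rays twice. The same doubling is used in \cite{CKS,CHK} to prove quasi-independence of the ruin percolation. The next lemma is a pathwise form of that computation, which requires no independence.

\begin{lemma}\label{l:pair}
If $k=|\xi\wedge\eta|\in[1,\infty)$, then
\[
M_n[f^\xi]\,M_n[f^\eta]\le2Ke^{K+2K^2}\,k^K\,M_n[f^\xi+f^\eta].
\]
\end{lemma}

\begin{proof}
We may assume $n<\tau_\rt$. Interpolate the resistances linearly between integer times. For $u\in(s-1,s]$, put $x_u=X_s$, $a=f^\xi_u(x_u)$ and $b=f^\eta_u(x_u)$. Then
\[
\log\frac{\Pi_n[f^\xi]\,\Pi_n[f^\eta]}{\Pi_n[f^\xi+f^\eta]}
=\sum_{e\in\xi\cup\eta}\int_0^n\mathbf 1_{\{e\le x_u\}}\,\phi_e(u)\,|dr_u(e)|,
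\]
where the coefficients $\phi_e$ are as follows. Suppose that $|e|=j$ and $e\le x_u$. If $e$ lies on both rays, then $a,b\ge j/K$ and
\[
\phi_e=\frac1a+\frac1b-\frac2{a+b}\le\frac1{\min(a,b)}\le\frac Kj.
\]
If $e$ lies on $\xi$ only, then $j>k$, $a\ge j/K$ and $b\le k$. In this case
\[
\phi_e=\frac1a-\frac1{a+b}\le\frac b{a^2}\le\frac{K^2k}{j^2}.
\]
The edges lying on $\eta$ only are treated symmetrically.

Each resistance has total variation at most $1-1/K$. The logarithm above is therefore at most $(K-1)(1+\log k)+2K^2$. At time $n$ we have $\min(a,b)\le k$, so $ab\le k(a+b)$. Since $f^\xi_0(x_0)=f^\eta_0(x_0)\ge1/K$, the lemma follows from \eqref{factor}.
\end{proof}

The variable $W_n=\int M_n[f^\xi]\,d\mu(\xi)$ has mean one and vanishes on $\{\tau_\rt\le n\}$. Hence $\PP(\tau_\rt>n)\ge1/\EE W_n^2$. By Lemma \ref{l:pair},
\[
\EE W_n^2\le2Ke^{K+2K^2}\iint|\xi\wedge\eta|^K\,d\mu(\xi)\,d\mu(\eta).
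\]
Letting $n\to\infty$ proves the first item.

\subsection{Decreasing environments: proof of Proposition \ref{p:rwce}(2)}

We may assume that the path $\rt=v_0,v_1,\dots$ to $v$ has $v_1=x_0$. Define
\[
m_n=\max_{s\le n}|X_s\wedge v|,\qquad
F_n(x)=m_n-f^v_n(v_{m_n})+f^v_n(x)\ge0,
\]
and
\[
a(m)=\prod_{j=1}^{m-1}\frac{j+1/K}{j+1}.
\]
We claim that $U_n=a(m_n)F_n(X_n)$ is a supermartingale until the walk hits $\rt$ or $v$. By harmonicity of $F_n$, it suffices to check that $U_{n+1}\le a(m)F_n(X_{n+1})$, where $m=m_n$.

If $m_{n+1}=m$, then $F_n(X_{n+1})$ equals $m$ minus the resistance between $X_{n+1}\wedge v$ and $v_m$. This quantity can only decrease when the environment is updated. If $m_{n+1}=m+1$, then $X_{n+1}=v_{m+1}$ and
\[
U_{n+1}=(m+1)a(m+1)=a(m)(m+1/K)\le a(m)F_n(v_{m+1}).
\]
This proves the claim.

We have $U_0=1$. On $\{\tau_v<\tau_\rt\}$,
\[
U_{\tau_v}=|v|\,a(|v|)=\prod_{j=1}^{|v|-1}\Big(1+\frac1{Kj}\Big)\ge\prod_{j=1}^{|v|-1}\Big(1+\frac1j\Big)^{1/K}=|v|^{1/K}.
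\]
The second item follows from the maximal inequality.

\subsection{Proof of Theorem \ref{th:rwce}}

We root the tree at the starting point. An RWCE observed from a stopping time, conditionally on the past, is again an RWCE with the same bounds and the same monotonicity. Proposition \ref{p:rwce} therefore applies to every excursion from $\rt$.

Suppose that $K<\gamma<br_r(\Tr)$, and let $\mu$ be given by \eqref{frost} with $\varphi(k)=k^{-\gamma}$. Then
\[
\iint|\xi\wedge\eta|^K\,d\mu(\xi)\,d\mu(\eta)\le CK\sum_{k\ge1}k^{K-1-\gamma}<\infty.
\]
The integral remains finite when $\mu$ is conditioned on the rays through a child $x_0$ of positive mass. At each visit to $\rt$, an increasing RWCE thus steps to $x_0$ and never returns with conditional probability bounded away from zero. It is therefore transient.

Suppose that $br_r(\Tr)<1/K$, so that $\mathrm{Cut}(n^{-1/K})=0$. An excursion that never returns to $\rt$ has infinite range, so it crosses every cutset. For a decreasing RWCE, Proposition \ref{p:rwce}(2) and a union bound show that this has probability zero. The walk is therefore recurrent. \qed

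\end{document}
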